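\documentclass{article}
\usepackage{indentfirst}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HARM}{{\rm HARM}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\title{Heat kernel fluctuations and exceptional points\\ on the boundaries of Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A biased random walk on a supercritical Galton-Watson tree induces a jump process on the boundary of the tree. Tokushige \cite{To} found the exponent of its heat kernel for short times at almost every point. We determine the fluctuations around this power law and the exponents that occur at the other points, for every transient bias and every non-degenerate offspring distribution with finite mean. We prove an almost sure invariance principle for the heat kernel and the mean displacements. For the simple random walk the Gaussian term of the heat kernel vanishes, and we find the upper and lower envelopes. For all other biases we compute the multifractal spectrum.
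\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification}. 60J35, 60J50, 60J80, 60F17, 28A80.}
\footnotetext{{\it Key words and phrases}. Galton-Watson tree, heat kernel, invariance principle, multifractal spectrum.}}

A transient nearest-neighbour random walk on an infinite tree $T$ converges to a point of the boundary $\Sigma$. The law of this point is the harmonic measure $\HARM$. Extending a function on $\Sigma$ harmonically to $T$ and taking the energy of the extension, one obtains a Dirichlet form on $L^2(\Sigma,\HARM)$. On the unit disc the same recipe gives the Douglas integral. Kigami \cite{K} constructed the jump process $\{X_t\}$ of this form and computed its heat kernel $p_t(\omega,\eta)$. He obtained two-sided estimates when $\HARM$ is doubling for an intrinsic metric $D$. These processes belong to the general theory of isotropic semigroups on ultrametric spaces \cite{BGPW}.

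We consider a Galton-Watson tree $T$ with law $\PP$ and offspring distribution $\{p_k\}$. On it we run the $\lambda$-biased random walk, which steps to the parent with weight $\lambda$ and to each child with weight $1$. Our standing assumption is
\begin{equation}\label{ass}
p_0=0,\qquad \max_kp_k<1,\qquad m:=\sum_kkp_k<\infty,\qquad 0<\lambda<m.
\end{equation}
The last condition is equivalent to transience \cite{L}. (If some $p_k$ equals $1$, the tree is regular and the estimates of \cite{K} apply.) Let $d(\omega,\eta)=e^{-n}$, where $n$ is the height of the last common vertex of the rays $\omega$ and $\eta$. Hausdorff dimensions refer to $d$. Lyons, Pemantle and Peres \cite{LPP1,LPP2} proved that there is a constant $\beta\in(0,\log m)$ such that, $\PP$-a.s., the local dimension of $\HARM$ equals $\beta$ at $\HARM$-a.e.\ point. Formulas for $\beta$ are given in \cite{Lin,Rou}. Put
\[
\chi:=\beta-\log\lambda,\qquad \kappa:=\beta/\chi .
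\]
Tokushige \cite[Theorems 1.1 and 1.2]{To} showed that $\chi>0$ and that, $\PP$-a.s., for $\HARM$-a.e.\ $\omega$,
\begin{equation}\label{old}
p_t(\omega,\omega)=t^{-\kappa+o(1)},\qquad E_\omega[d(\omega,X_t)^\gamma]=t^{(\gamma/\chi)\wedge1+o(1)}\qquad(t\to0).
\end{equation}
He also showed that $p_t(\omega,\eta)=t^{1+o(1)}$ for fixed $\eta\ne\omega$. Two questions remain: how large are the factors $t^{o(1)}$, and what happens on the exceptional null set? We answer them under (\ref{ass}) alone.

Let $\bP$ be the joint law of $T$ and of a ray $\omega$ sampled from $\HARM$. Throughout the paper we write $u:=\log(1/t)$.

\begin{Theorem}\label{main}
There are a deterministic constant $\sigma\in(0,\infty)$ and, on an extension of the probability space of $\bP$, a standard Brownian motion $W$ such that the following hold almost surely for every $\theta>1/4$.\\
(1) Uniformly in $t>0$ and $\eta\in\Sigma$, as $z:=-\log(t\vee D(\omega,\eta))\to\infty$,
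\[
\log p_t(\omega,\eta)=\log t+(1+\kappa)z+\sigma(\log\lambda)W(z)+O(z^\theta).
\]
In particular, $\log p_t(\omega,\omega)=\kappa u+\sigma(\log\lambda)W(u)+O(u^\theta)$ as $t\to0$.\\
(2) As $t\to0$,
\[
\log E_\omega[d(\omega,X_t)^\gamma]=
\begin{cases}
-(\gamma/\chi)u-\gamma\sigma W(u)+O(u^\theta)&\text{if }0<\gamma<\chi,\\
-u-\chi\sigma\min_{0\le v\le u}W(v)+O(u^\theta)&\text{if }\gamma=\chi.
\end{cases}
\]
If $\gamma>\chi$, then $t^{-1}E_\omega[d(\omega,X_t)^\gamma]$ converges to a finite positive limit.
\end{Theorem}

\begin{Corollary}\label{cor}
Let $\lambda\neq1$. Then $\PP$-a.s., for $\HARM$-a.e.\ $\omega$,
\[
\limsup_{t\to0}\frac{\log(t^\kappa p_t(\omega,\omega))}{\sqrt{2u\log\log u}}
=-\liminf_{t\to0}\frac{\log(t^\kappa p_t(\omega,\omega))}{\sqrt{2u\log\log u}}=\sigma|\log\lambda|>0 .
\]
Moreover, $\PP$-a.s., the law of $u^{-1/2}\log(t^\kappa p_t(\omega,\omega))$ under $\HARM$ converges to $N(0,\sigma^2\log^2\lambda)$.
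\end{Corollary}

For the simple random walk, $\kappa=1$ and the Brownian term in Theorem \ref{main} (1) disappears. The fluctuations are then of a different kind. Let $c(o)$ be the effective conductance from the root to infinity.

\begin{Theorem}\label{srw}
Let $\lambda=1$.\\
(1) If $p_1>0$, then $\bP$-a.s.
\[
\limsup_{t\to0}\frac{t\,p_t(\omega,\omega)}{\log\log(1/t)}=\frac1{e\log(1/p_1)} .
\]
If $p_1=0$, then $e^{-1}\le\limsup_{t\to0}t\,p_t(\omega,\omega)\le2$ for every $\omega$.\\
(2) Let $\psi:[0,\infty)\to(1,\infty)$ be nondecreasing and unbounded, and let $A_\psi\in[0,\infty]$ be the infimum of those $A>0$ for which $\sum_n\PP(c(o)>A\psi(n))<\infty$. Then $\bP$-a.s.
\[
\liminf_{t\to0}\frac{\psi(u)}{\log\psi(u)}\,t\,p_t(\omega,\omega)=\frac1{A_\psi}.
\]
(3) $\PP$-a.s., $\limsup_{t\to0}u^{-1}\log p_t(\omega,\omega)=1$ for every $\omega\in\Sigma$.
\end{Theorem}

Given that the root has $k$ children, $c(o)$ is a sum of $k$ i.i.d.\ variables in $(0,1)$. Hence the tail of $\{p_k\}$ determines $A_\psi$ up to a constant factor.

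By (3), the exponent $1$ is the only one that can occur when $\lambda=1$. For $\lambda\ne1$ there is a continuum of exponents. Give the root a parent. Let $h(y)$ be the probability that the walk reaches the height $|y|$ of $y$ before it visits this parent, and does so at $y$. Define
\[
\Psi(q):=\lim_{n\to\infty}\frac1n\log\EE\sum_{|y|=n}h(y)^q,\qquad
f(b):=\inf_{q\in\mathbb R}\{\Psi(q)+qb\},\qquad f(\infty):=\lim_{b\to\infty}f(b).
\]
Both limits exist in $[-\infty,\infty]$, by Lemma \ref{pressure}.

\begin{Theorem}\label{multi}
Let $\lambda\ne1$. Put $b(s):=s\log\lambda/(s-1)$ for $s\neq1$, and $b(1):=\infty$. Then $\PP$-a.s., simultaneously for all $s\in[0,\infty)$, the set
\[
\Sigma_s:=\Big\{\omega\in\Sigma\ :\ \lim_{t\to0}\frac{\log p_t(\omega,\omega)}{\log(1/t)}=s\Big\}
\]
is nonempty if and only if $f(b(s))\ge0$, and in that case $\dim\Sigma_s=f(b(s))$. These values of $s$ form an interval with nonempty interior. Furthermore, $\dim\Sigma_\kappa=\beta$ and $\sup_s\dim\Sigma_s=\log m=\dim\Sigma$.
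\end{Theorem}

Thus for $\lambda\ne1$ the set on which (\ref{old}) fails has full dimension. We do not have closed formulas for $\sigma$ and $\Psi$, and we do not claim that the exponent $1/4$ in the error terms is optimal.

We next describe related work. For $\lambda=1$, Berestycki, Lubetzky, Peres and Sly \cite[Proposition 3]{BLPS} used regeneration times to show that the logarithm of the harmonic measure of the $n$-th cylinder of a harmonic ray deviates from $-\beta n$ by $O(\sqrt n)$ in probability. Propositions \ref{asip} and \ref{clt} identify these deviations for all $\lambda$ and show that their variance is positive. The regeneration structure goes back to \cite{LPP1,LPP2,DGPZ}. Attia and Barral \cite{AB} gave the multifractal analysis of arbitrary branching random walks. Their theorem does not apply directly here, because each increment depends on an infinite subtree. We use their counting result and, like them, a concatenation argument. For harmonic measure on hyperbolic groups see \cite{Ta}, and for heat kernel fluctuations in other settings see \cite{ACK,BCW}.

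Section 2 expresses the heat kernel through an additive functional $\Phi$ of the conductances along a ray. Section 3 studies $\Phi$ on a Galton-Watson tree. The main theorems are proved in Section 4.

\section{Preliminaries on deterministic trees}

\subsection{Conductances along a path}

Let $T$ be a locally finite tree with root $o$ and no leaves. We write $|x|$ for the height of $x$, $\pi(x)$ for its parent, $\nu(x)$ for its number of children, and $T(x)$ for the subtree rooted at $x$. The set of rays through $x$ is $\Sigma(x)$. Edges between heights $n$ and $n+1$ have conductance $\lambda^{-n}$, and we assume that every $T(x)$ is transient. We attach a parent $\pi(o)$ to the root, which does not alter $\HARM$. Let $P^T$ be the law of the walk started at $o$, and let $\tau_x$ be the hitting time of $x$.

Let $R(x)$ be the resistance from $x$ to infinity in $T(x)$, and put
\[
c(x):=\lambda^{|x|}/R(x),\qquad H(x):=\HARM(\Sigma(x)),\qquad D(x):=H(x)R(x).
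\]
Let $\alpha(x)$ be the probability that the walk started at $x$ never visits $\pi(x)$. The series and parallel laws give (see \cite[Section 2]{Lin})
\begin{equation}\label{rec}
\alpha(x)=\frac{c(x)}{\lambda+c(x)},\qquad c(x)=\sum_{\pi(y)=x}\alpha(y),\qquad \frac{H(y)}{H(x)}=\frac{\alpha(y)}{c(x)}\quad\text{if }\pi(y)=x .
\end{equation}
In particular $c(x)\le\nu(x)$. Comparison with a half-line gives $\alpha(x)\ge(1-\lambda)^+$. Put $\Lambda:=\lambda\vee1$. Iterating $1/\alpha(x)\le1+\lambda/\alpha(y)$ for a child $y$ of $x$, we get
\begin{equation}\label{series}
1/\alpha(x)\le(j+1/\alpha(y))\Lambda^j\qquad\text{if }y\in T(x)\text{ and }|y|=|x|+j .
\end{equation}

For a ray $\omega=(\omega_0,\omega_1,\dots)$, or for the path $x_0,\dots,x_n$ from $o$ to a vertex $x$, we write $\alpha_j,c_j,H_j,D_j$ for the values at the $j$-th vertex. The siblings of the $(j+1)$-th vertex contribute $\xi_j:=c_j-\alpha_{j+1}$ to $c_j$. Define
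\[
\varphi_j:=\log\Big(1+\frac{c_j}{\lambda}\Big)=-\log(1-\alpha_j),\qquad
\Phi(x)=\Phi_n:=\sum_{j<n}\varphi_j,\qquad
\Gamma(x):=\prod_{j<n}\Big(1+\frac{\xi_j}{\Lambda}\Big)^{-1}.
\]
From (\ref{rec}) we obtain
\begin{equation}\label{DH}
D_n=\frac{e^{-\Phi_{n+1}}}{\lambda\alpha_0},\qquad H_n=\frac{\alpha_n}{\alpha_0}\lambda^{-n}e^{-\Phi_n}=\alpha_n\lambda^{1-n}D_{n-1}.
\end{equation}
The quantity $\Gamma(x)$ does not depend on $T(x)$, and
\begin{equation}\label{gam}
e^{-\Phi(x)}\le\Gamma(x),\qquad P^T(\tau_x<\infty)\le\Gamma(x).
\end{equation}
The first bound holds because $c_j\ge\xi_j$. For the second, make $x$ absorbing and let $\alpha'_j\le1$ be the new escape probabilities. By the last formula in (\ref{rec}), the absorption probability is $\prod_{j<n}\alpha'_{j+1}/(\alpha'_{j+1}+\xi_j)\le\prod_{j<n}(1+\xi_j)^{-1}$.

For $\xi\in[0,\infty)^n$ and $a\in[0,1]$, put $a_n:=a$ and
\[
a_j:=\frac{\xi_j+a_{j+1}}{\lambda+\xi_j+a_{j+1}},\qquad \Pi(\xi;a):=\prod_{j<n}\Big(1+\frac{\xi_j+a_{j+1}}\lambda\Big).
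\]
Then $e^{\Phi(x)}=\Pi(\xi_0,\dots,\xi_{n-1};\alpha(x))$. Both $\Pi$ and $a_0$ are nondecreasing in every variable.

\begin{Lemma}\label{Pi}
(1) For $a>0$ we have $\dfrac{\partial\log\Pi}{\partial\log a}\le1$ and $\dfrac{\partial\log a_0}{\partial\log a}\le\prod_{j<n}(1+\xi_j/\Lambda)^{-1}$.\\
(2) There is $C=C(\lambda)$ such that $\Pi(\xi;1)\le C(n+1)\,\Pi(\xi;(1-\lambda)^+)$.\\
(3) If $\xi_j\le\xi_j'$ for all $j$, then $\dfrac{\Pi(\xi';1)}{\Pi(\xi;1)}\le\prod_{j<n}\dfrac{\Lambda-1+\xi'_j}{\Lambda-1+\xi_j}$, where $0/0:=1$.
\end{Lemma}
\begin{proof}
By induction, the product of the first $j$ factors of $\Pi$ equals $A_j+A'_ja_j$, where $A_0=1$, $A_0'=0$ and
\[
A_{j+1}=A_j+(A_j+A'_j)\xi_j/\lambda,\qquad A'_{j+1}=(A_j+A'_j)/\lambda .
\]
So $\Pi$ is affine in $a$ with nonnegative coefficients. This gives the first bound in (1), and (2) for $\lambda<1$. The second bound in (1) follows from $\partial\log a_j/\partial\log a_{j+1}\le1-a_j\le(1+\xi_j/\lambda)^{-1}$. The recursion also gives $A'_j/A_j\le\sum_{i=1}^j\lambda^{-i}$, which proves (2) for $\lambda\ge1$. Finally, as a function of $\xi_j$ alone, $\Pi$ is proportional to $\lambda A_j/(A_j+A'_j)+a_{j+1}+\xi_j$. The first term is at least $\Lambda-1$. Changing one coordinate at a time, we get (3).
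\end{proof}

\subsection{Kigami's formula for the heat kernel}

For $\omega\ne\eta$, let $D(\omega,\eta)$ be the value of $D$ at their last common vertex, and let $D(\omega,\omega):=0$. With $D_{-1}:=\infty$, the ball $B_D(\omega,r):=\{\eta:D(\omega,\eta)<r\}$ equals $\Sigma(\omega_n)$ when $D_n<r\le D_{n-1}$. Put $V(r)=V(\omega,r):=\HARM(B_D(\omega,r))$.

\begin{Theorem}[{\cite[Section 7]{K}}]\label{kigami}
Suppose that $D_n\to0$ along every ray. Then the induced Dirichlet form corresponds to a Hunt process on $\Sigma$ whose transition density with respect to $\HARM$ is
\[
p_t(\omega,\eta)=\sum_{n\ge0}\frac{e^{-t/D_{n-1}}-e^{-t/D_n}}{H_n}\,{\bf 1}_{\Sigma(\omega_n)}(\eta).
\]
\end{Theorem}

We use two equivalent forms of this formula. The first is the point of view of \cite{BGPW}, and the second follows by summation by parts:
\begin{align}
p_t(\omega,\eta)&=\int_0^\infty\frac{{\bf 1}\{D(\omega,\eta)<t/s\}}{V(\omega,t/s)}\,e^{-s}\,ds,\label{int}\\
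p_t(\omega,\omega)&=1+\sum_{n\ge0}\Big(\frac1{H_{n+1}}-\frac1{H_n}\Big)e^{-t/D_n}.\label{diag}
\end{align}

\begin{Lemma}\label{comp}
Fix $\omega$, and suppose that for some $K$ we have $V(r)\ge r^K$ for all small $r$. If $r:=t\vee D(\omega,\eta)$ is small enough, then
\[
\frac{t}{2e\,rV(2r)}\le p_t(\omega,\eta)\le\frac{2t}{rV(r/\log^2r)} .
\]
\end{Lemma}
\begin{proof}
For the lower bound, restrict (\ref{int}) to $t/(2r)<s<t/r$. If $r=D(\omega,\eta)$, only $s<t/r$ contributes, so $p_t(\omega,\eta)\le t/(rV(r))$. If $r=t$, the range $s\le u^2$ contributes at most $1/V(t/u^2)$. The remaining range contributes at most $e^{Ku}\int_{u^2}^\infty s^Ke^{-s}ds$, which is less than $1$ for large $u$.
\end{proof}

\section{Conductances along the rays of a Galton-Watson tree}

From now on $T$ has law $\PP$. Let $\cF_k$ be generated by the vertices of height at most $k$, and put $\bar\alpha:=\EE\,\alpha(o)>0$.

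\subsection{Estimates along all rays}

For $|x|=n$ and $j<n$, the $j$-th {\it side forest} of $x$ consists of the subtrees rooted at the siblings of $x_{j+1}$. We use the many-to-one formula (see \cite[Chapter 12]{LP}). For a nonnegative function $G$ of the side forests and of $T(x)$, it states that $\EE\sum_{|x|=n}G=m^n\hat\EE G$. Under $\hat\PP$ the side forests are i.i.d., each consists of $k-1$ independent Galton-Watson trees with probability $kp_k/m$, and $T(x)$ is an independent Galton-Watson tree. Since $\xi_0=0$ exactly when the side forest is empty,
\begin{equation}\label{rho}
\EE\sum_{|x|=n}\Gamma(x)^q=\rho(q)^n,\qquad\text{where }\ \rho(q):=m\,\hat\EE(1+\xi_0/\Lambda)^{-q}\downarrow p_1\quad(q\to\infty).
\end{equation}
Estimates of the following kind appear in \cite[Section 4]{LPP3}, \cite[Lemma 2.2]{DGPZ} and \cite{To}. We need the sharp rate $p_1$.

\begin{Lemma}\label{tail}
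(1) For every $\rho\in(p_1,1)$ there is $C$ such that $\PP(1/\alpha(o)>(n+C)\Lambda^n)\le\rho^n$ for all $n$.\\
(2) $\PP$-a.s.\ there are $\delta>0$ and $C<\infty$ such that, for all $x\in T$,
\[
\Phi(x)\ge\delta|x|-C,\qquad 1/\alpha(x)\le C(1+|x|)\Lambda^{C|x|}.
\]
\end{Lemma}
\begin{proof}
Choose $q$ and then $\delta>0$ with $\rho(q)(1-\delta)^{-q}\le\rho$. Suppose that $1/\alpha(o)>(n+1/\delta)\Lambda^n$. By (\ref{series}), $\alpha<\delta$ at all heights below $n$. Hence $\Gamma(x)\ge e^{-\Phi(x)}\ge(1-\delta)^n$ for $|x|=n$, and (1) follows from (\ref{rho}) by Markov's inequality. The same computation and the Borel-Cantelli lemma give the first bound in (2). For the second, apply (1) with $n=Ak$ to all vertices of height $k$, where the integer $A$ satisfies $m\rho^A<1$.
\end{proof}

By (2) and (\ref{DH}), $D_n\to0$ along every ray, so Theorem \ref{kigami} applies. If $D_n<r\le D_{n-1}$ and $r$ is small, then $n=O(\log(1/r))$ and $V(r)=H_n\ge\alpha_n\lambda^{1-n}r$. Hence $\PP$-a.s., for all $\omega$ and all small $r$,
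\begin{equation}\label{vol}
V(\omega,r)\ge r^K,\qquad\text{and}\qquad V(\omega,r)\ge\frac r{K\log(1/r)}\quad\text{if }\lambda=1,
\end{equation}
for some $K=K(T)$. In particular Lemma \ref{comp} applies at every point.

\subsection{Fluctuations along the harmonic ray}

We now let $\bP$ be the joint law of $T$ and the walk, and we let $\omega$ be the limit of the walk. Put $\bQ:=\bP(\,\cdot\mid\tau_{\pi(o)}=\infty)$, so that $\bQ\le\bP/\bar\alpha$. A vertex $x\ne o$ of $T$ is a {\it cut vertex} if the edge from $\pi(x)$ to $x$ is traversed exactly once. Cut vertices lie on $\omega$. Parts (2) and (3) of the next lemma are known in various forms \cite{LPP2,DGPZ,BLPS}. We include a proof.

\begin{Lemma}\label{regen}
Let $k\ge1$, and let $v$ be the first cut vertex of height at least $k$.\\
(1) For $n\ge k$ and any measurable set $\mathcal A$ of trees, $\bP(T(\omega_n)\in\mathcal A\mid\cF_k)\le\PP(\mathcal A)/\bar\alpha$.\\
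(2) There are $C,\delta>0$, independent of $k$, such that $\bP(|v|-k>n\mid\cF_k)\le Ce^{-\delta n}$ for all $n$.\\
(3) Under both $\bP$ and $\bQ$, the pair formed by $T(v)$ and the walk after time $\tau_v$ has law $\bQ$. It is independent of the tree obtained from $T$ by marking $v$ and deleting its strict descendants.
\end{Lemma}
\begin{proof}
(1) The walk up to time $\tau_x$ does not depend on $T(x)$. So a vertex $x$ of height $n$ is a cut vertex with conditional probability $\bar\alpha\,\bP(\tau_x<\infty\mid\cF_k)$. There is at most one cut vertex at each height, whence
\begin{equation}\label{visited}
\sum_{|x|=n}\bP(\tau_x<\infty\mid\cF_k)\le1/\bar\alpha .
\end{equation}
Now use $\{T(\omega_n)\in\mathcal A\}\subset\bigcup_{|x|=n}\{\tau_x<\infty,\ T(x)\in\mathcal A\}$.

(2) Put $k_1:=k$, and let $x^i$ be the first vertex visited at height $k_i$. If the walk does not return to $\pi(x^i)$, then $x^i$ is a cut vertex and we stop. Otherwise let $k_{i+1}-1$ be the largest height reached before the return. When $x^i$ is reached, $T(x^i)$ is independent of $\cF_k$ and of the past. The trials are therefore i.i.d., and each stops with probability $\bar\alpha$. From $y$, the walk reaches $\pi(o)$ with probability at most $e^{-\Phi(y)}$. By (\ref{gam}) and (\ref{rho}), a trial has $n<k_{i+1}-k_i<\infty$ with probability at most $\EE\max_{|y|=n}\Gamma(y)\le\rho(q)^{n/q}$, for any $q\ge1$. Take $q$ with $\rho(q)<1$. Then $|v|-k$ is bounded by a geometric sum of i.i.d.\ variables with exponential tails.

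(3) The event $\{v=x\}$ is the intersection of two events. The first says that $\tau_x<\infty$ and that, for every strict ancestor $y$ of $x$ with $|y|\ge k$, the edge from $\pi(y)$ to $y$ is traversed more than once before $\tau_x$. It does not involve $T(x)$. The second says that $\pi(x)$ is not visited after $\tau_x$. The strong Markov property and the branching property give the claim. Under $\bQ$, add $\tau_x<\tau_{\pi(o)}$ to the first event.
\end{proof}

Let $v_1,v_2,\dots$ be the successive cut vertices. The {\it slab} $\zeta_i$ is the tree $T(v_i)$ with $v_{i+1}$ marked and its strict descendants deleted. By Lemma \ref{regen}, the slabs are i.i.d.\ and their lengths $\ell_i:=|v_{i+1}|-|v_i|$ have exponential tails. The sequence $(\zeta_j)_{j\ge i}$ determines $T(v_i)$ and the part of $\omega$ in it. Consider the event that the walk steps from $o$ to a child and never returns. It shows that, for $I\subset[0,\infty)$,
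\begin{equation}\label{short}
\bP(\ell_i=1,\ \xi_{|v_i|}\in I)\ge\sum_kp_k\frac{k}{k+\lambda}\,\PP\big(\alpha^{(1)}+\dots+\alpha^{(k-1)}\in I\big),
\end{equation}
where the $\alpha^{(j)}$ are independent copies of $\alpha(o)$.

We use the following case of \cite[Theorem 2.1 and Corollary 2.1]{BLW}. Let $(\zeta_i)$ be i.i.d.\ in a standard Borel space, and let $\Delta_i=G(\zeta_i,\zeta_{i+1},\dots)$ be centered and in $L^5$. Suppose that resampling $\zeta_{i+j}$ changes $\Delta_i$ by an amount whose $L^5$ norm decays exponentially in $j$. Then $\varsigma_0^2:=\lim_kk^{-1}{\rm Var}(\sum_{i\le k}\Delta_i)$ exists, and on an extension of the probability space there is a Brownian motion $B_0$ with $\sum_{i\le k}\Delta_i=\varsigma_0B_0(k)+o(k^{1/5})$ a.s. We also use the standard bound
\begin{equation}\label{mod}
|B(x)-B(y)|\le C\sqrt{(1+|x-y|)\log(2+x+y)}\qquad(x,y\ge0),
\end{equation}
valid a.s.\ for a Brownian motion $B$ with a random constant $C$.

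\begin{Proposition}\label{asip}
There is $\varsigma\in(0,\infty)$ with the following property. Under $\bP$, and also under $\bQ$, there is a standard Brownian motion $B$ on an extension of the space such that a.s., for every $\theta>1/4$,
\[
\Phi_n=\chi n+\varsigma B(n)+O(n^\theta),\qquad \log\alpha_n=O(\log n).
\]
\end{Proposition}
\begin{proof}
Both $\log(1/\alpha(o))$ and $\log\nu(o)$ have exponential tails under $\PP$, by Lemma \ref{tail} (1) and $m<\infty$. By Lemma \ref{regen} (1), $\log(1/\alpha_n)$ and $\varphi_n$ have exponential tails uniformly in $n$. This gives the second claim. Put $Y_i:=\Phi(v_{i+1})-\Phi(v_i)$. It has the law of $\sum_n\varphi_n{\bf 1}\{n<|v_1|\}$ under $\bQ$, so all its moments are finite by H\"older's inequality. Let $\bar\ell:=\mathbf E\ell_1$, $\chi':=\mathbf EY_1/\bar\ell$ and $\Delta_i:=Y_i-\chi'\ell_i$.

The variable $\Delta_i$ depends on the slabs after $\zeta_i$ only through $\alpha(v_{i+1})$. Resample $\zeta_{i+j}$, where $j\ge1$, and mark the new quantities by primes. Lemma \ref{Pi} (1) gives
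\[
|\Delta_i-\Delta_i'|\le\Gamma_{i+1}\cdots\Gamma_{i+j-1}\,|\log\alpha(v_{i+j})-\log\alpha'(v_{i+j})|,\qquad\Gamma_l:=\Gamma(v_{l+1})/\Gamma(v_l).
\]
Here $\Gamma_l\le1$ is a function of $\zeta_l$, and $\Gamma_l<1$ with positive probability by (\ref{short}). The factors on the right are independent, so the $L^5$ norm decays exponentially. Thus the result quoted above applies.

If $|v_k|\le n<|v_{k+1}|$, then a.s., for every $\eps>0$, we have $k=n/\bar\ell+O(n^{1/2+\eps})$ and $\ell_k+Y_k=O(n^\eps)$. By (\ref{mod}),
\[
\Phi_n-\chi'n=\varsigma_0B_0(n/\bar\ell)+O(n^\theta).
\]
By (\ref{DH}), $-n^{-1}\log H_n\to\chi'+\log\lambda$. This limit is $\beta$, so $\chi'=\chi$. We take $\varsigma:=\varsigma_0\bar\ell^{-1/2}$.

It remains to show that $\varsigma_0>0$. At least two of the $p_k$ are positive, and the sums in (\ref{short}) have different means. So there are $z<z'$ such that the events
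\[
I=\{\ell_i=1,\ \xi_{|v_i|}\le z\},\qquad I'=\{\ell_i=1,\ \xi_{|v_i|}\ge z'\}
\]
have positive probability. Let $S=\sum_{j\le k}\Delta_j$ and $i\le k$. Replace a slab $\zeta_i$ in $I$ by one in $I'$. No length changes and no $\varphi_n$ decreases, while $\varphi_{|v_i|}$ increases by at least $\delta:=\log\frac{\lambda+z'+1}{\lambda+z+1}$. Hence ${\rm Var}(\mathbf E[S\mid\zeta_i])\ge\delta^2\bP(I)\bP(I')$. The centered variables $\mathbf E[S\mid\zeta_i]$ are orthogonal projections of $S$ onto mutually orthogonal subspaces. Bessel's inequality gives ${\rm Var}(S)\ge k\delta^2\bP(I)\bP(I')$.
\end{proof}

We pass to a quenched limit by a variance bound, a strategy also used in \cite{PZ}.

\begin{Proposition}\label{clt}
$\PP$-a.s., the law of $(\Phi_n-\chi n)/\sqrt n$ under $\HARM$ converges to $N(0,\varsigma^2)$.
\end{Proposition}
\begin{proof}
Let $g$ be Lipschitz with $|g|\le1$, let $k=\lfloor n^{1/4}\rfloor$, and put
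\[
I_n:=\int g\big((\Phi_n-\Phi_k-\chi n)/\sqrt n\big)\,d\HARM .
\]
Since $\Phi_k/\sqrt n\to0$ $\bP$-a.s., it suffices to show that $I_n$ converges $\PP$-a.s.\ to the Gaussian mean of $g$.

Let $v$ be as in Lemma \ref{regen}. By parts (1) and (2) of that lemma, the conditional laws of $|v|-k$ and $\Phi(v)-\Phi_k$ given $\cF_k$ are tight, uniformly in $k$ and in the conditioning. By part (3), the pair formed by $T(v)$ and the rest of the walk has law $\bQ$ and is independent of $\cF_k$ and $|v|$. The central limit theorem under $\bQ$, which follows from Proposition \ref{asip}, shows that $\EE[I_n\mid\cF_k]$ converges uniformly to the Gaussian mean of $g$.

The integrand of $I_n$ depends only on $T(\omega_k)$ and the part of $\omega$ in it. Replace $T(y)$ by another tree, where $|y|=k$, and couple the two walks until they hit $y$. This shows that $I_n$ changes by at most $2P^T(\tau_y<\infty)$. By (\ref{gam}), for any $\delta,q>0$,
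\[
P^T(\tau_y<\infty)^2\le e^{-\delta k}P^T(\tau_y<\infty)+e^{q\delta k}\Gamma(y)^q .
\]
The Efron-Stein inequality, (\ref{visited}) and (\ref{rho}) give
\[
\EE\,{\rm Var}(I_n\mid\cF_k)\le2e^{-\delta k}/\bar\alpha+2(e^{q\delta}\rho(q))^k .
\]
For $q$ large and $\delta$ small this is summable in $n$. Hence $I_n-\EE[I_n\mid\cF_k]\to0$ a.s.
\end{proof}

\subsection{The exceptional rays}

Let $\alpha^{[r]}(x)$ be the probability that the walk started at $x$ reaches height $|x|+r$ before $\pi(x)$. Then $\alpha^{[0]}=1$ and $\alpha^{[r]}\downarrow\alpha$. Let $\xi_j^{[r]}$ be $\xi_j$ with $\alpha$ replaced by $\alpha^{[r]}$. For $|y|=n$ put
\[
\Phi^*(y):=\log\Pi\big(\xi_0^{[n-1]},\xi_1^{[n-2]},\dots,\xi_{n-1}^{[0]};1\big)\ge\Phi(y).
\]
This is $\Phi(y)$ in the tree in which height $n$ is absorbing, and it is $\cF_n$-measurable. In that tree, $h(y)$ plays the role of $\alpha_0H_n$, so (\ref{DH}) gives $h(y)=\lambda^{-n}e^{-\Phi^*(y)}$. Put
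\[
\Theta_n(q):=\frac1n\log\EE\sum_{|y|=n}e^{-q\Phi^*(y)},\qquad\Theta:=\lim_n\Theta_n,\qquad F(a):=\inf_q\{\Theta(q)+qa\}.
\]
Then $\Theta(q)=\Psi(q)+q\log\lambda$ and $F(a)=f(a+\log\lambda)$. We set $F(\infty):=f(\infty)$.

\begin{Lemma}\label{pressure}
The limit $\Theta$ exists in $(-\infty,\infty]$ and is convex and nonincreasing. We have $\Theta(0)=\log m$, $\Theta(1)=\log\lambda$, and
\[
\Theta_n\le\Theta\le\log\rho\ \text{ on }[0,\infty),\qquad\Theta_n\ge\Theta\ \text{ on }(-\infty,0].
\]
The convergence is uniform on compact subsets of $[0,\infty)$. The function $F$ is concave and upper semicontinuous, $\sup F=\log m$, and $F<0$ on $(-\infty,\delta]$ for some $\delta>0$. Finally, $F(\infty)=-\infty$ if $\Theta(q)<\infty$ for some $q<0$, and $F(\infty)=\log m$ otherwise.
\end{Lemma}
\begin{proof}
By the strong Markov property, $h(y)$ is at least $h(y_n)$ times the value of $h$ at $y$ in the tree $T(y_n)$. So $n\Theta_n(q)$ is superadditive for $q\ge0$ and subadditive for $q\le0$, and Fekete's lemma applies. (If $\Theta_1(q)=\infty$, then every $\Theta_n(q)$ is infinite, because $\Phi^*(y)\ge\log(1+\nu(\pi(y))/\lambda)$.) The bound by $\log\rho$ follows from (\ref{gam}) and (\ref{rho}). The value $\Theta(1)$ follows from $\alpha(o)\le\sum_{|y|=n}h(y)\le1$.

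On $[0,\infty)$ we have $\Theta_1\le\Theta\le\log m$, so the convex function $\Theta$ is continuous there. Monotone functions that converge to a continuous limit converge locally uniformly. Since $\Theta\ge\log m$ on $(-\infty,0]$, it is lower semicontinuous at $0$, and convex duality gives $\sup F=\Theta(0)$. Next, $F(a)\le\log\rho(q)+qa$ with $\rho(q)<1$ for large $q$. Finally, if $\Theta(q)<\infty$ for some $q<0$, then $F(a)\le\Theta(q)+qa\to-\infty$. Otherwise $F$ is nondecreasing.
\end{proof}

Fix $n$. For $|y|=kn$, let $U_n(y)$ be the sum over $0\le i<k$ of the value of $\Phi^*$ at $y_{(i+1)n}$ in the tree $T(y_{in})$. Then $U_n\ge\Phi$, and $U_n$ is a branching random walk on the heights divisible by $n$. It approximates $\Phi$ along all paths at once.

\begin{Lemma}\label{approx}
For every $\eps>0$, all large $n$ and all $k\ge1$,
\[
\PP\big(U_n(y)-\Phi(y)>\eps kn\ \text{ for some }|y|=kn\big)\le e^{-kn}.
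\]
\end{Lemma}
\begin{proof}
Since $\alpha\ge(1-\lambda)^+$, Lemma \ref{Pi} (2) and (3) give, for $|y|=n$,
\[
e^{\Phi^*(y)-\Phi(y)}\le C(n+1)\prod_{j<n}\frac{\Lambda-1+\xi_j^{[n-j-1]}}{\Lambda-1+\xi_j}=:\mathcal E .
\]
The variable $\mathcal E$ depends only on the side forests. Fix $L:=(\log m+2)/\eps$. We claim that
\begin{equation}\label{dom}
\hat\EE\Big(\frac{\Lambda-1+\xi_0^{[0]}}{\Lambda-1+\xi_0}\Big)^L<\infty .
\end{equation}
Condition on the number $i=\xi_0^{[0]}\ge1$ of side trees. If $\lambda\le1$, Jensen's inequality bounds the conditional expectation by $\EE\,\alpha(o)^{-L}$, which is finite by Lemma \ref{tail} (1). If $\lambda>1$, the denominator is at least $\lambda-1$, and by Hoeffding's inequality it is less than $i\bar\alpha/2$ with probability at most $e^{-i\bar\alpha^2/2}$. In both cases the conditional expectation is bounded in $i$, which proves (\ref{dom}).

By dominated convergence, the expectation in (\ref{dom}) tends to $1$ when $\xi_0^{[0]}$ is replaced by $\xi_0^{[r]}$ and $r\to\infty$. The side forests are independent, so $n^{-1}\log\hat\EE\,\mathcal E^L\to0$. Take $n$ with $\hat\EE\,\mathcal E^L\le e^n$. For $|y|=kn$, the quantity $e^{U_n(y)-\Phi(y)}$ is bounded by a product of $k$ copies of $\mathcal E$, which are independent under $\hat\PP$. Hence the expected number of vertices $y$ in the statement is at most $m^{kn}e^{kn}e^{-L\eps kn}=e^{-kn}$.
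\end{proof}

For $a\in(-\infty,\infty]$, let $\Sigma^+(a)$ be the set of rays for which $a$ is a limit point of $\Phi_n/n$. Let $\Sigma^-(a)\subset\Sigma^+(a)$ be the set of rays with $\Phi_n/n\to a$ and $\Phi_{n+1}/\Phi_n\to1$.

\begin{Proposition}\label{level}
$\PP$-a.s., for all $a\in(-\infty,\infty]$: if $F(a)<0$, then $\Sigma^+(a)=\emptyset$; if $F(a)\ge0$, then $\Sigma^-(a)\ne\emptyset$ and $\dim\Sigma^-(a)=\dim\Sigma^+(a)=F(a)$. Moreover, $J:=\{a\in\mathbb R:F(a)\ge0\}$ is an interval with nonempty interior, and $F(\chi)=\beta$.
\end{Proposition}
\begin{proof}
{\bf Upper bound.} We claim that a.s., for every rational $q$,
\begin{equation}\label{part}
\limsup_{N\to\infty}\frac1N\log\sum_{|y|=N}e^{-q\Phi(y)}\le\Theta(q).
\end{equation}
For $q\le0$ this follows from $\Phi\le\Phi^*$, Markov's inequality and the Borel-Cantelli lemma. For $q>0$, take $\eps$ and $n$ as in Lemma \ref{approx}, and let $k=\lfloor N/n\rfloor$. Almost surely, for all large $N$ and all $|y|=N$, we have $\Phi(y)\ge U_n(y_{kn})-\eps N$. Also $\EE\sum_{|y|=N}e^{-qU_n(y_{kn})}\le m^ne^{kn\Theta(q)}$. This gives (\ref{part}) in the same way.

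Let $a$ be finite. By (\ref{part}), at most $\exp\{N(\Theta(q)+qa+|q|\eps+o(1))\}$ vertices of height $N$ satisfy $|\Phi(y)-aN|\le\eps N$. Each ray in $\Sigma^+(a)$ passes through infinitely many such vertices. By convexity, rational $q$ suffice in the definition of $F$. Hence $\dim\Sigma^+(a)\le F(a)$ if $F(a)\ge0$, and $\Sigma^+(a)=\emptyset$ otherwise. If $F(\infty)=-\infty$, then (\ref{part}) with some $q<0$ gives $\Phi(y)=O(|y|)$, so $\Sigma^+(\infty)=\emptyset$. If $F(\infty)=\log m$, the case $q=0$ gives the bound.

By Proposition \ref{asip}, $\Sigma^+(\chi)$ has full harmonic measure, and hence dimension at least $\beta$. So $\beta\le F(\chi)\le\Theta(1)+\chi=\beta$. Since $\beta<\log m=\sup F$, the interval $J$ has nonempty interior $J^\circ$. By concavity, $F>0$ on $J^\circ$.

\medskip\noindent
{\bf Counting good vertices.} Put $F_n(a):=\inf_q\{\Theta_n(q)+qa\}$. We show that $\liminf_nF_n(a)\ge F(a)$ for $a\in J^\circ$. Take $\eps>0$ with $a-\eps\in J$. Then $\Theta(Q)+Qa\ge\eps Q>\log m$ for some $Q>0$. So for large $n$ the convex function $\Theta_n(q)+qa$ is larger at $Q$ than at $0$, and $q>Q$ does not contribute to the infimum. On $[0,Q]$ the convergence of $\Theta_n$ is uniform, and on $(-\infty,0]$ we have $\Theta_n\ge\Theta$. The claim follows.

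The result \cite[Theorem 1.3 (1)]{AB} holds for branching random walks without any moment assumption. For $U_n$ it says that a.s., whenever $F_n(a)>0$ and $\eps>0$,
\[
\liminf_{k\to\infty}\frac1{kn}\log\#\{|y|=kn:\ |U_n(y)-akn|\le\eps kn\}\ge F_n(a).
\]
Enumerate the rationals in $J^\circ$, and let $\mathcal D_j$ consist of the first $j$ of them. Given $j$, choose $n$ so that Lemma \ref{approx} holds with $\eps=1/j$ and $F_n(a)>(F(a)-1/j)^+$ for all $a\in\mathcal D_j$. Then choose a multiple $N_j$ of $n$ so large that, with probability at least $1-2^{-j-1}$, both of the following hold.
\begin{itemize}
\item[(i)] $0\le U_n(y)-\Phi(y)\le N_j/j$ for all $|y|=N_j$.
\item[(ii)] For every $a\in\mathcal D_j$, the set $G_j(a):=\{|y|=N_j:|U_n(y)-aN_j|\le N_j/j\}$ has at least $4M_j(a)$ elements, where $M_j(a):=\lceil e^{(F(a)-1/j)N_j}\rceil\vee j2^{j+1}$.
\end{itemize}

\noindent
{\bf Lower bound.} For a set $\mathcal A$ of trees, let $\mathcal R_j\mathcal A$ be the set of trees that satisfy (i) and in which, for every $a\in\mathcal D_j$, at least $M_j(a)$ vertices $y\in G_j(a)$ have $T(y)\in\mathcal A$. Suppose that $\PP(\mathcal A)\ge1/2$. The sets $G_j(a)$ are $\cF_{N_j}$-measurable. On the event (ii), Chebyshev's inequality shows that the condition for a given $a$ fails with conditional probability at most $4/\#G_j(a)\le2^{-j-1}/j$. Hence
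\begin{equation}\label{step}
\PP(\mathcal A)\ge1/2\quad\Longrightarrow\quad\PP(\mathcal R_j\mathcal A)\ge1-2^{-j}.
\end{equation}
Let $j(i)\uparrow\infty$ so slowly that $N_{j(i)}(1+\max\mathcal D_{j(i)})=o(i)$. With $\mathbb T$ the set of all trees, put
\[
\mathcal A_i:=\bigcap_{I\ge i}\mathcal R_{j(i)}\mathcal R_{j(i+1)}\cdots\mathcal R_{j(I)}\mathbb T .
\]
This intersection is decreasing, so $\PP(\mathcal A_i)\ge1-2^{-j(i)}$ by (\ref{step}). Since each generation is finite, $\mathcal A_i=\mathcal R_{j(i)}\mathcal A_{i+1}$. Almost surely $T\in\mathcal A_{i_0}$ for some $i_0$. We fix such a tree, so that the rest of the argument is deterministic.

Let $a\le\infty$ satisfy $F(a)\ge0$. By concavity there are $a_i\in\mathcal D_{j(i)}$ with $a_i\to a$ and $\liminf_iF(a_i)\ge F(a)$. Start with the root. At step $i\ge i_0$, for each vertex $x$ selected at the previous step, select $M_{j(i)}(a_i)$ vertices $y$ from the set $G_{j(i)}(a_i)$ of the tree $T(x)$ such that $T(y)\in\mathcal A_{i+1}$. These vertices have height $L_i:=\sum_{k=i_0}^iN_{j(k)}>i-i_0$. Along every ray through the selected vertices,
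\[
\Phi_{L_i}-\Phi_{L_{i-1}}=N_{j(i)}\big(a_i+O(1/j(i))\big)=o(L_i),\qquad L_i-L_{i-1}=o(L_i).
\]
Since $\Phi_n$ is increasing and $a>0$, all these rays belong to $\Sigma^-(a)$. The uniform measure on them gives mass at most $\exp\{-(F(a)-o(1))N\}$ to each cylinder of height $N$. The mass distribution principle yields $\dim\Sigma^-(a)\ge F(a)$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The invariance principle}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\theta<1/2$. Let $l(v):=\min\{n:D_n<e^{-v}\}$, so that $B_D(\omega,e^{-v})=\Sigma(\omega_{l(v)})$. By (\ref{DH}), for large $v$,
\[
\Phi_{l(v)}\le v-\log(\lambda\alpha_0)<\Phi_{l(v)+1}.
\]
Proposition \ref{asip} gives $v=\chi l(v)+\varsigma B(l(v))+O(v^\theta)$. In particular $l(v)=v/\chi+O(v^{1/2+\eps})$ for every $\eps>0$. Put $W(v):=-\sqrt\chi\,B(v/\chi)$ and $\sigma:=\varsigma\chi^{-3/2}$. By (\ref{mod}) and (\ref{DH}),
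\begin{align}
l(v)&=v/\chi+\sigma W(v)+O(v^\theta),\label{l}\\
-\log V(e^{-v})&=v+l(v)\log\lambda+O(v^\theta)=\kappa v+\sigma(\log\lambda)W(v)+O(v^\theta).\label{V}
\end{align}
Apply (\ref{V}) at $v=z-\log2$ and at $v=z+2\log z$. Then Lemma \ref{comp} and (\ref{mod}) give (1).

For (2), let $M(v)\le1$ be the average of $d(\omega,\cdot)^\gamma$ over $B_D(\omega,e^{-v})$ with respect to $\HARM$. Substituting $s=e^{v-u}$ in (\ref{int}), we get
\begin{equation}\label{disp}
t^{-1}E_\omega[d(\omega,X_t)^\gamma]=\int_{-\infty}^\infty e^vM(v)\exp(-e^{v-u})\,dv .
\end{equation}
Clearly $M(v)\le e^{-\gamma l(v)}$. Let $v':=v+v^{\theta'}$ with $\theta<\theta'<1/2$. By (\ref{V}) and (\ref{mod}), $V(e^{-v'})\le V(e^{-v})/2$ for large $v$, and therefore $M(v)\ge\frac12e^{-\gamma l(v')}$. Since $\theta>1/4$ and $\theta'>\theta$ are arbitrary, (\ref{l}) gives
\[
\log(e^vM(v))=G(v)+O(1+v^\theta)\quad(v\ge0),\qquad G(v):=(1-\gamma/\chi)v-\gamma\sigma W(v).
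\]
If $\gamma>\chi$, then (\ref{disp}) increases to $\int e^vM(v)\,dv\in(0,\infty)$ as $t\to0$.

Let $\gamma\le\chi$. Each of the ranges $v\le0$ and $v\ge u+2\log u$ contributes at most $1$ to (\ref{disp}). On the remaining range we bound the integrand by its supremum. For a lower bound, we integrate over a unit subinterval of $[0,u]$ containing a point at which $G|_{[0,u]}$ is maximal. By (\ref{mod}) and $G(0)=0$, the logarithm of (\ref{disp}) equals $\max_{[0,u]}G+O(u^\theta)$. This is the claim for $\gamma=\chi$. For $\gamma<\chi$, (\ref{mod}) gives $\max_{[0,u]}G=G(u)+O(\log u)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first claim follows from the law of the iterated logarithm for $W$ and Fubini's theorem. For the second, note that $l(u)\le n$ if and only if $\Phi_{n+1}>u-\log(\lambda\alpha_0)$. By Proposition \ref{clt}, $\PP$-a.s.\ the law of $(l(u)-u/\chi)/\sqrt u$ under $\HARM$ converges to $N(0,\sigma^2)$. By Theorem \ref{main} and (\ref{l}), $\bP$-a.s.\ we have $\log(t^\kappa p_t(\omega,\omega))=(l(u)-u/\chi)\log\lambda+o(\sqrt u)$.
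\end{proof}

\subsection{The simple random walk}

\begin{proof}[Proof of Theorem \ref{srw}]
Write $p_t=p_t(\omega,\omega)$ and $g(y):=ye^{-y}$. For $\lambda=1$ we have $D_n/H_n=1/c_n$, $D_n/H_{n+1}=1/\alpha_{n+1}$ and $D_{n-1}/D_n=1+c_n$. So (\ref{diag}) reads
\begin{equation}\label{w}
tp_t=t+\sum_{n\ge0}w_n\,g(t/D_n),\qquad 0\le w_n:=1+\frac1{c_{n+1}}-\frac1{c_n}\le\frac1{\alpha_{n+1}}.
\end{equation}
The terms of (\ref{diag}) up to index $n$ give $p_t\ge e^{-t/D_n}/H_{n+1}$, that is,
\begin{equation}\label{low}
tp_t\ge g(t/D_n)/\alpha_{n+1}\ge g(t/D_n)\qquad\text{for all }n .
\end{equation}
Taking $t=D_n$, we see that $\limsup tp_t\ge e^{-1}$ at every point. Together with (\ref{vol}) and Lemma \ref{comp}, this proves (3). If $p_1=0$, comparison with the binary tree gives $\alpha\ge1/2$. Then $1/V(r)\le1+2/r$, and (\ref{int}) gives $tp_t\le t+2$. This settles the case $p_1=0$ of (1). For the rest of (1), let $p_1>0$ and $\mu:=\log(1/p_1)$.

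\medskip\noindent
{\bf Upper bound in (1).} For $K\in\mathbb N$ put
\[
\Omega_K(T):=\sup\{|x|+1/\alpha(x)\ :\ x\in T,\ \Gamma(x)\ge e^{-K}\}.
\]
Let $0<\vartheta<\mu$, and choose $q$ with $\rho(q)e^\vartheta<1$. By (\ref{rho}) and Lemma \ref{tail} (1),
\[
\EE e^{\vartheta\Omega_K}\le e^{qK}\,\EE[e^{\vartheta/\alpha(o)}]\sum_{n\ge0}(\rho(q)e^\vartheta)^n<\infty .
\]
By Lemma \ref{regen} (1) and the Borel-Cantelli lemma, a.s.
\begin{equation}\label{Om}
\limsup_{n\to\infty}\frac{\Omega_K(T(\omega_n))}{\log n}\le\frac1\mu\qquad\text{for every }K.
\end{equation}
Suppose that $a\le b$ and $D_a/D_b\le e^K$. Then $\Phi_{b+1}-\Phi_{a+1}\le K$. Telescoping and (\ref{gam}) give
\[
\sum_{n=a}^bw_n\le b-a+1/\alpha_{b+1}\le\Omega_K(T(\omega_{a+1})).
\]
We split (\ref{w}) according to the value of $\log(t/D_n)$, and use that $\log(t/D_n)\le j+1$ implies $n=O(u+|j|+1)$. The indices with $|\log(t/D_n)|\le K$ contribute at most $(e^{-1}\mu^{-1}+o(1))\log u$, by (\ref{Om}) for $\Omega_{2K}$ and $g\le e^{-1}$. Those with $\log(t/D_n)\in[j,j+1)$ contribute at most $Ce^{-|j|}\log(u+|j|+2)$, by (\ref{Om}) for $\Omega_1$. Here $C$ is random but does not depend on $j$, $K$ or $t$. Summing over $|j|\ge K$ and letting $K\to\infty$, we get $\limsup tp_t/\log u\le1/(e\mu)$.

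\medskip\noindent
{\bf Lower bound in (1).} Let $I_k(L)$ be the event that the $L$ consecutive vertices of $\omega$ starting with $v_k$ have one child each. It is determined by $\zeta_k,\dots,\zeta_{k+L-1}$, and it implies $1/\alpha(v_k)\ge L$. By Lemma \ref{regen} (3),
\[
\bP(I_k(L))=\frac{p_1^L}{\bar\alpha}\,\EE\frac1{L+1/\alpha(o)}\ge\frac{p_1^L}{L+1}.
\]
Take $L_j:=\lfloor(1-\eps)j\log2/\mu\rfloor$. For large $j$, the slabs with indices in $[2^j,2^{j+1})$ provide $\lfloor2^j/L_j\rfloor$ disjoint groups of $L_j$ consecutive slabs. The corresponding events are independent, and their probabilities have a divergent sum. So a.s.\ $\limsup_k(\alpha(v_k)\log k)^{-1}\ge1/\mu$. Now use (\ref{low}) with $n+1=|v_k|$ and $t=D_n$, for which $\log u\sim\log k$.

\medskip\noindent
{\bf Lower bound in (2).} By monotonicity, the convergence of $\sum_n\PP(c(o)>A\psi(Kn))$ does not depend on $K>0$. Let $A>A_\psi$. By Lemma \ref{regen} (1), a.s.\ $c_n\le A\psi(\beta n/2)$ for all large $n$. Let $D_n<t\le D_{n-1}$ with $n$ large. Then $u\ge\beta n/2$, so $D_{n-1}/D_n\le Z:=1+A\psi(u)$. If $t/D_n\le\log Z$, then $g(t/D_n)\ge\log Z/Z$. Otherwise $\log Z/Z\le t/D_{n-1}\le1$, and $g(t/D_{n-1})\ge g(\log Z/Z)$. In both cases (\ref{low}) gives $tp_t\ge(1-o(1))\log Z/Z$. So the lower limit in (2) is at least $1/A$.

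\medskip\noindent
{\bf Upper bound in (2).} Let $0<A<A_\psi$ and $K>\beta\bar\ell$, so that $\log(1/D(v_k))\le Kk$ for large $k$. The events
\[
I'_k:=\{\ell_k=1,\ \xi_{|v_k|}>A\psi(Kk)\}
\]
are independent. By (\ref{short}), $\bP(I'_k)\ge\frac12\PP(c(o)>A\psi(Kk)+1)$, so infinitely many of them occur. With $n=|v_{k+1}|-1$, put
\[
\Xi_k:=\sum_{j\ge n}g(D_n/D_j)/\alpha_{j+1}.
\]
This is a fixed function of $(\zeta_i)_{i>k}$, and it is finite by Lemma \ref{tail} (2). The first $k\ge i$ for which $I'_k$ occurs is a stopping time for the slabs, so $\Xi_k$ at this index has the law of $\Xi_1$. By Fatou's lemma, a.s.\ there is a sequence $k\to\infty$ along which $I'_k$ occurs and $\Xi_k$ stays bounded.

For such $k$ we have $n=|v_k|$ and $c_n>A\psi(Kk)$. Put $y:=(1+\eps)\log c_n$ and $t:=yD_n$. For large $k$ we have $D_n\le t\le D_{n-1}$, so $t\to0$, $u\le Kk$ and $c_n>A\psi(u)$. We use $g(yx)\le ye^{1-y}g(x)$ for $x,y\ge1$, and we bound the terms of (\ref{diag}) with index below $n$ by dropping the exponential. This gives
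\[
tp_t\le\frac t{H_n}+ye^{1-y}\Xi_k=(1+\eps+o(1))\frac{\log c_n}{c_n}\le(1+\eps+o(1))\frac{\log\psi(u)}{A\psi(u)} .
\]
Letting $\eps\downarrow0$ and $A\uparrow A_\psi$ completes the proof.
\end{proof}

\subsection{The multifractal spectrum}

\begin{proof}[Proof of Theorem \ref{multi}]
Let $a:=b(s)-\log\lambda$. Thus $a=\log\lambda/(s-1)$ for $s\ne1$, and $a=\infty$ for $s=1$. Also $f(b(s))=F(a)$. By Lemma \ref{pressure} and Proposition \ref{level}, all the assertions follow once we show that
\[
\Sigma^-(a)\subset\Sigma_s\subset\Sigma^+(a).
\]
By (\ref{vol}) and Lemma \ref{comp}, $\omega\in\Sigma_s$ if and only if $\log V(\omega,r)/\log r\to s$ as $r\to0$. For $D_n<r\le D_{n-1}$, (\ref{DH}) gives
\begin{equation}\label{last}
-\log V(r)=\Phi_n+n\log\lambda-\log\alpha_n+O(1),\qquad\Phi_n+O(1)\le-\log r\le\Phi_{n+1}+O(1).
\end{equation}

Let $\omega\in\Sigma_s$. By Lemma \ref{tail} (2), $\limsup\varphi_n>0$, so $\alpha_n$ is bounded below along a subsequence. Taking $r=D_{n-1}$ in (\ref{last}), we get $1+(n/\Phi_n)\log\lambda\to s$ along this subsequence. Since $\lambda\ne1$, this means that $\omega\in\Sigma^+(a)$.

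Let $\omega\in\Sigma^-(a)$. Then $a>0$, and by (\ref{last}) it suffices to show that $\log\alpha_n=o(\Phi_n)$. If $a=\infty$, this follows from Lemma \ref{tail} (2). Let $a<\infty$ and $\eps>0$. For large $n$ there is $j\le\eps n$ with $\varphi_{n+j}\ge a/2$, because $\Phi_n/n\to a$. By (\ref{series}), $1/\alpha_n\le(\eps n+C)\Lambda^{\eps n}$, where $C$ depends only on $a$. Hence $\log\alpha_n=o(n)$.
\end{proof}

\begin{Remark}
(1) The same two inclusions, applied to $H_n$ in (\ref{DH}), give the multifractal spectrum of the harmonic measure for all $0<\lambda<m$, including $\lambda=1$. Almost surely, for all $b\in\mathbb R$, the set of rays with $-n^{-1}\log H_n\to b$ has dimension $f(b)$ if $f(b)\ge0$, and is empty otherwise.\\
(2) The assumption $p_0=0$ is only a normalization. Finite subtrees affect neither $\HARM$ nor $R$. Conditionally on survival, the vertices with an infinite line of descent form a Galton-Watson tree that satisfies (\ref{ass}) with the same mean $m$. All the results therefore hold when $p_0>0$, with $p_1$ and $\Psi$ computed for that tree.
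\end{Remark}

\begin{thebibliography}{99}

\bibitem{ACK} Andres, S., Croydon, D., Kumagai, T.:
{\it Heat kernel fluctuations for stochastic processes on fractals and random media}, arXiv:2310.11107.

\bibitem{AB} Attia, N., Barral, J.:
{\it Hausdorff and packing spectra, large deviations, and free energy for branching random walks in $\mathbb R^d$},
Comm. Math. Phys. 331 (2014), 139--187.

\bibitem{BCW} Bendikov, A., Cygan, W., Woess, W.:
{\it Oscillating heat kernels on ultrametric spaces}, arXiv:1610.03292.

\bibitem{BGPW} Bendikov, A., Grigor'yan, A., Pittet, C., Woess, W.:
{\it Isotropic Markov semigroups on ultra-metric spaces},
Russian Math. Surveys 69 (2014), 589--680.

\bibitem{BLPS} Berestycki, N., Lubetzky, E., Peres, Y., Sly, A.:
{\it Random walks on the random graph},
Ann. Probab. 46 (2018), 456--490.

\bibitem{BLW} Berkes, I., Liu, W., Wu, W.B.:
{\it Koml\'os-Major-Tusn\'ady approximation under dependence},
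Ann. Probab. 42 (2014), 794--817.

\bibitem{DGPZ} Dembo, A., Gantert, N., Peres, Y., Zeitouni, O.:
{\it Large deviations for random walks on Galton-Watson trees: averaging and uncertainty},
Probab. Theory Relat. Fields 122 (2002), 241--288.

\bibitem{K} Kigami, J.:
{\it Dirichlet forms and associated heat kernels on the Cantor set induced by random walks on trees},
Adv. Math. 225 (2010), 2674--2730.

\bibitem{Lin} Lin, S.:
{\it Harmonic measure for biased random walk in a supercritical Galton-Watson tree},
Bernoulli 25 (2019), 3652--3672.

\bibitem{L} Lyons, R.:
{\it Random walks and percolation on trees},
Ann. Probab. 18 (1990), 931--958.

\bibitem{LPP1} Lyons, R., Pemantle, R., Peres, Y.:
{\it Ergodic theory on Galton-Watson trees: speed of random walk and dimension of harmonic measure},
Ergodic Theory Dynam. Systems 15 (1995), 593--619.

\bibitem{LPP2} Lyons, R., Pemantle, R., Peres, Y.:
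{\it Biased random walks on Galton-Watson trees},
Probab. Theory Relat. Fields 106 (1996), 249--264.

\bibitem{LPP3} Lyons, R., Pemantle, R., Peres, Y.:
{\it Unsolved problems concerning random walks on trees},
in Classical and Modern Branching Processes, IMA Vol. Math. Appl. 84, Springer (1997), 223--237.

\bibitem{LP} Lyons, R., Peres, Y.:
{\it Probability on Trees and Networks}, Cambridge University Press (2016).

\bibitem{PZ} Peres, Y., Zeitouni, O.:
{\it A central limit theorem for biased random walks on Galton-Watson trees},
Probab. Theory Relat. Fields 140 (2008), 595--629.

\bibitem{Rou} Rousselin, P.:
{\it Invariant measures, Hausdorff dimension and dimension drop of some harmonic measures on Galton-Watson trees},
Electron. J. Probab. 23 (2018), Paper No. 46.

\bibitem{Ta} Tanaka, R.:
{\it Hausdorff spectrum of harmonic measure}, arXiv:1411.2312.

\bibitem{To} Tokushige, Y.:
{\it Jump processes on the boundaries of random trees}, arXiv:1708.08075.

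\end{thebibliography}
\end{document}
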